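\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\An}{\mathcal{A}}
\newcommand{\PS}{\mathcal{PS}}
\newcommand{\Pmn}{\mathcal{PF}_{m/n}}
\newcommand{\aS}{\widetilde{S}}
\newcommand{\w}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\pdinv}{pdinv}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\sgn}{sgn}
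\DeclareMathOperator{\conv}{conv}

\title{Affine permutations and parking functions beyond the coprime case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gorsky, Mazin and Vazirani defined two maps $\An$ and $\PS$ from $m$-stable affine permutations to $m/n$-parking functions. Both are known to be bijective when $m$ and $n$ are coprime. We remove this assumption. For all $m$ and $n$ we determine the fibers of $\PS$, extend $\An$, and obtain a bijective zeta map on parking functions which sends $\dinv$ to $\area$. The zeta map extends to real $m$, and further to a sweep map on real matrices, which we invert by linear programming. These results follow from a bijection of Pak--Stanley type that holds for every finite reflection group and is a twisted form of Waldspurger's decomposition of the root cone.
\end{abstract}

\maketitle

\section{Introduction}

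Rational parking functions carry two statistics, $\area$ and $\dinv$, whose joint distribution is given by the rational shuffle theorem \cite{BGLX,Mel}. That theorem implies that the two statistics are equidistributed. A bijection which explains this by sending $\dinv$ to $\area$ is usually called a zeta map, after Haglund's map on Dyck paths \cite{Hag}.

Gorsky, Mazin and Vazirani \cite{GMV16} found such a map in the affine symmetric group. An affine permutation $\w$ of period $n$ is \emph{$m$-stable} if $\w(x+m)>\w(x)$ for every $x$. For coprime $m$ and $n$ they defined two maps from the $m$-stable permutations to the set $\Pmn$ of $m/n$-parking functions. The map $\An$ extends Anderson's bijection for core partitions. The map $\PS$ counts inversions of height less than $m$ and extends the Pak--Stanley labeling of Shi regions. Their main theorem states that $\An$ is bijective, that $\PS$ is bijective for $m=kn\pm1$, and that $\PS\circ\An^{-1}$ generalizes Haglund's map. They conjectured that $\PS$ is bijective for all coprime $m$ and $n$.

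This conjecture was proved by McCammond, Thomas and Williams \cite{MTW}. Before that, Thomas and Williams \cite{TW} had inverted the sweep map of \cite{ALW}, which is the unlabeled form of the zeta map, and Hamacher and Viehmann \cite[Theorem 4.16]{HV} had obtained a version for integer matrices under a coprimality assumption.

If $d=\gcd(m,n)>1$, there are infinitely many $m$-stable permutations, so the statement has to change. The unlabeled case was settled in \cite{GMV17} by means of an equivalence relation on invariant subsets of $\Z$. The fixed point theorem of \cite{MTW} and Nelson's work on invariant sets \cite{Ne} allow $d>1$, but their results on the inverse of $\PS$ assume $d=1$. Zeta maps on parking functions are known for $m=kn$ \cite{LR,DS}. We know of none for general non-coprime pairs.

For $d>1$ and $a\in\Z/d\Z$, let $t_a$ be the affine permutation which exchanges $x$ and $x+1$ for all $x\equiv a \pmod d$. If $\w$ is $m$-stable, then so is $\w t_a$. We call the passage from $\w$ to $\w t_a$ a \emph{slide} if
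\begin{equation}\label{eq:slide}
\w(x)<\w(x+1-m)\quad\text{or}\quad \w(x+1)<\w(x-m)\qquad\text{for each } x\equiv a \pmod d .
\end{equation}
A \emph{region} is a class of $m$-stable permutations under the equivalence generated by slides. For $d=1$ there are no slides, and regions are single permutations. For $m=kn$ they are the regions of the $k$-Shi arrangement.

\begin{theorem}\label{thm:main}
Let $m$ and $n$ be arbitrary positive integers.
\begin{enumerate}
\item The map $\PS$ induces a bijection from the set of regions to $\Pmn$.
\item The map $\An$ extends to a bijection from the set of regions to $\Pmn$. The area of $\An(K)$ is the least number of gaps of the set $\{x:\w(x)>0\}$ for $\w$ in the region $K$.
\item The map $\zeta=\PS\circ\An^{-1}$ is a bijection of $\Pmn$, and $\area(\zeta(f))=\dinv(f)$. The same holds for its mirror version $\zeta^\star$, which is given by the explicit formula \eqref{eq:zeta} and extends the sweep map on $(m,n)$-Dyck paths.
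\end{enumerate}
\end{theorem}

The map $\zeta^\star$ is a special case of a simple operation on matrices. Read a real matrix column by column from left to right, each column from top to bottom. The \emph{level} of an entry is the sum of all entries read so far, including itself. The matrix is \emph{Dyck} if every column, except possibly the last, ends at a nonnegative level. The \emph{sweep map} $\sw$ rearranges each row in order of decreasing level, taking entries of equal level from right to left.

\begin{theorem}\label{thm:sweep}
For any real matrix $\mu$, the map $\sw$ is a bijection of the set of Dyck matrices obtained from $\mu$ by permuting entries within rows. If $\mu$ is rational, $\sw^{-1}$ can be computed in time polynomial in the binary size of $\mu$.
\end{theorem}

For one row of integers the bijectivity is due to \cite{TW}; see also \cite{GX,WXZ}. Theorem \ref{thm:sweep} gives a zeta map on $\Pmn$ for every \emph{real} $m>0$ (Theorem \ref{thm:zeta}).

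Both theorems are deduced from a result about an arbitrary finite reflection group $W$, acting on a Euclidean space $V$ with closed fundamental chamber $C$. Fix $\mu_1,\dots,\mu_n\in V$. A word $\nu\in W\mu_1\times\dots\times W\mu_n$ is \emph{parking} if $-(\nu_1+\dots+\nu_n)$ is a nonnegative combination of simple roots. A \emph{polygon} is a sequence $x_0,\dots,x_n$ of points of $V$, none on a reflecting hyperplane, such that
\[
x_i-x_{i-1}\in W\mu_i\quad(1\le i\le n),\qquad x_n\in Wx_0 .
\]
Its \emph{code} is the word $\nu_i=g_{i-1}^{-1}(x_i-x_{i-1})$, where $g_iC$ is the chamber containing $x_i$. The code is invariant under $W$. Let $X$ be the space of polygons with $x_0\in C$.

\begin{theorem}\label{thm:W}
The code induces a bijection from the connected components of $X$ to the parking words. Each component is a relatively open convex polyhedron, on which $g_0,\dots,g_n$ are constant.
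\end{theorem}

For $W=S_m$ and a suitable choice of the $\mu_i$, the code is the map $\PS$. For $n=1$, Theorem \ref{thm:W} is a restatement of a theorem of Waldspurger \cite{Wa}. We have not seen the link between his theorem and zeta maps in the literature. For minuscule $\mu_i$, essentially the same code is used by Nie \cite{Nie} to label top-dimensional strata of affine Deligne--Lusztig varieties.

\begin{remark}
The widest setting in which one could ask for a zeta map is that of paths under an arbitrary line \cite{BHMPS}. We do not reach it: we treat every real slope, but only lines through the starting point of the path. We also do not construct a bijection exchanging $\area$ and $\dinv$. For classical Dyck paths such bijections were found recently in \cite{Haw,BHLY}.
\end{remark}

The paper has the following structure. Section \ref{sec:tools} collects definitions. In Section \ref{sec:main} we prove Theorem \ref{thm:W}, and in Section \ref{sec:PS} we apply it to the map $\PS$. Section \ref{sec:zeta} treats the sweep map, the zeta map and the map $\An$. The inverse of the sweep map is computed in Section \ref{sec:LP}, and Section \ref{sec:examples} contains examples.

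\section{Tools and definitions}\label{sec:tools}

\subsection{Parking functions}\label{sub:pf}

In this subsection $m$ is a positive real number. For $f:\{1,\dots,n\}\to\Z_{\ge0}$ put
\[
R_k=\sharp\{i: f(i)<k\},\qquad r(i)=R_{f(i)}+\sharp\{j<i: f(j)=f(i)\}.
\]
Thus $r(i)\in\{0,\dots,n-1\}$ is the position of $f(i)$ when the values of $f$ are sorted. The function $f$ belongs to $\Pmn$ if $f(i)\le r(i)m/n$ for all $i$. With $p=\lceil m\rceil$, an equivalent condition is
\begin{equation}\label{eq:parking}
f(i)<p\ \text{ for all } i,\qquad R_k\ge kn/m\ \text{ for } 0<k<p .
\end{equation}
We set $\delta=\sum_{r=0}^{n-1}\lfloor rm/n\rfloor$ and $\area(f)=\delta-\sum_i f(i)$.

Choose a small $\eps>0$ such that $s=n/m-\eps$ is irrational, and put
\[
h_k=R_k-ks,\qquad \rk_i=r(i)-f(i)s .
\]
Let $\pdinv(f)$ be the number of boxes of the Young diagram with row lengths $f(i)$ whose arm $a$ and leg $l$ satisfy $\frac{l}{a+1}<\frac nm\le\frac{l+1}{a}$. Equivalently, the condition is $-1<l-as<s$. Define
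\begin{equation}\label{eq:dinv}
\dinv(f)=\pdinv(f)-\sharp\{(j,i): j<i,\ \rk_i<\rk_j<\rk_i+1\}.
\end{equation}
This does not depend on the small number $\eps$. For integer $m$ it is the statistic of the rational shuffle theorem: in the notation of \cite{BGLX}, the subtracted term is $\mathrm{maxtdinv}-\mathrm{tdinv}$.

\subsection{Affine permutations}

Now let $m$ be a positive integer and $d=\gcd(m,n)$. The group $\aS_n$ consists of the bijections $\w:\Z\to\Z$ with $\w(x+n)=\w(x)+n$ and $\sum_{x=1}^n(\w(x)-x)=0$. It contains $\aS_d$, whose simple reflections for $d>1$ are the $t_a$. For an $m$-stable $\w$ define
\begin{align*}
\PS_\w(i)&=\sharp\{x:\ \w^{-1}(i)-m<x<\w^{-1}(i),\ \w(x)>i\},\\
\PS^\star_\w(i)&=\sharp\{x:\ \w^{-1}(i)<x<\w^{-1}(i)+m,\ \w(x)<i\}.
\end{align*}
We restrict these $n$-periodic functions to $\{1,\dots,n\}$. The first is the map of \cite{GMV16}. The second is its mirror image: if $\w^\star(x)=1-\w(1-x)$, then $\w^\star$ is $m$-stable and $\PS^\star_\w(i)=\PS_{\w^\star}(n+1-i)$. We have
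\begin{equation}\label{eq:sums}
\sum_{i=1}^n\PS_\w(i)=\sum_{i=1}^n\PS^\star_\w(i),
\end{equation}
since both sides count the pairs $x<x'<x+m$ with $\w(x)>\w(x')$, up to translation by $n$.

Let $\Delta_\w=\{x:\w(x)>0\}$ and $M_\w=\min\Delta_\w$. The \emph{gaps} of $\Delta_\w$ are the integers above $M_\w$ which it omits. Since $\Delta_\w$ is the disjoint union of the sets $\w^{-1}(i)+n\Z_{\ge0}$ for $1\le i\le n$, their number is
\begin{equation}\label{eq:gap}
\gap(\w)=\sum_{i=1}^n\Big\lfloor\frac{\w^{-1}(i)-M_\w}{n}\Big\rfloor .
\end{equation}
For $d=1$, the function $f=\An_\w$ of \cite{GMV16} is defined by writing $\w^{-1}(i)-M_\w=rm-f(i)n$ with $0\le r<n$.

Following the idea of \cite{MTW}, we view $\w$ as a motion of $m$ particles. Say that a site $x\in\Z$ is \emph{occupied at time $i$} if $\w(x-m)\le i<\w(x)$.

\begin{lemma}\label{lem:particles}
Let $\w$ be $m$-stable.
\begin{enumerate}
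\item[(a)] At any time, each residue class modulo $m$ contains exactly one occupied site, the position of a \emph{particle}. Between times $i-1$ and $i$ one particle jumps from $\w^{-1}(i)$ to $\w^{-1}(i)+m$, and the others stay. The occupied sites at time $i+n$ are those at time $i$ shifted by $n$.
\item[(b)] $\PS_\w(i)$ is the number of particles to the left of the jumping one before this jump, and $\PS^\star_\w(i)$ is the number of particles to its right after the jump.
\item[(c)] Condition \eqref{eq:slide} says that $x$ and $x+1$ are never occupied at the same time, for any $x\equiv a\pmod d$.
\end{enumerate}
\end{lemma}

\begin{proof}
On each residue class modulo $m$, the function $\w$ increases from $-\infty$ to $+\infty$. This gives (a). Every class other than that of $\w^{-1}(i)$ has exactly one element $x$ with $\w^{-1}(i)-m<x<\w^{-1}(i)$, and $\w(x)>i$ if and only if the particle of that class is to the left of $\w^{-1}(i)$. The case of $\PS^\star$ is symmetric, which proves (b). Finally, \eqref{eq:slide} says that the intervals $[\w(x-m),\w(x))$ and $[\w(x+1-m),\w(x+1))$ are disjoint.
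\end{proof}

\subsection{Reflection groups}

Let $W$, $V$ and $C$ be as in the introduction. We allow $W$ to have nonzero fixed vectors. Let $C^\circ$ be the interior of $C$, and let $x^+$ be the unique point of $Wx\cap C$. We use the following standard facts \cite[\S1.12]{Hu}.
\begin{enumerate}
\item[(R1)] If $x,y\in C$ and $w\in W$, then $\langle wx,y\rangle\le\langle x,y\rangle$. If $y\in C^\circ$, equality forces $wx=x$. The inequality implies $|x^+-y^+|\le|x-y|$ for all $x,y\in V$.
\item[(R2)] The stabilizer $W_x$ of $x\in C$ is generated by the simple reflections fixing $x$. Let $C_x\supset C$ be its closed chamber. For $y\in C_x$ and small $\eps>0$, the point $x+\eps y$ lies in $C$ and has stabilizer $W_x\cap W_y$.
\end{enumerate}
The cone spanned by the simple roots is dual to $C$. So a word $\nu$ is parking if and only if $\langle\sum\nu_i,v\rangle\le0$ for all $v\in C$.

For $W=S_p$ acting on $\R^p$ we write $x=(x(0),\dots,x(p-1))$, with standard basis $e_0,\dots,e_{p-1}$ and $\one=\sum e_k$. We take $C=\{x(0)\le\dots\le x(p-1)\}$, so that $x^+$ is the increasing rearrangement of $x$. Then $\nu$ is parking if and only if $\xi=\sum\nu_i$ satisfies
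\begin{equation}\label{eq:typeA}
\xi(0)+\dots+\xi(k-1)\ge0\quad(1\le k\le p),\quad\text{with equality for }k=p .
\end{equation}

\section{Main constructions}\label{sec:main}

\subsection{A twisted Waldspurger decomposition}

Waldspurger \cite{Wa} proved that the cones $(1-w)C^\circ$, $w\in W$, partition the cone spanned by the simple roots; see also \cite{BZ,Mei}. This is the case $\sigma=1$ of the next proposition, and the proof builds on ideas from that case. The parameter $t$ in (a) appears in \cite[Theorem 1.3]{Mei}, and (b) is a form of Waldspurger's main lemma. The use of fixed points of a folding map is taken from \cite{MTW}.

\begin{proposition}\label{prop:W}
Let $\sigma$ be an orthogonal transformation of $V$ with $\sigma C=C$, let $\xi\in V$, and put
\[
F=\{x\in C: (x+\xi)^+=\sigma x\}.
\]
\begin{enumerate}
\item[(a)] $F$ is nonempty if and only if $\langle\xi,v\rangle\le0$ for all $v\in C$ with $\sigma v=v$.
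\item[(b)] If $F$ is nonempty, it meets $C^\circ$.
\item[(c)] If $F$ is nonempty, there is a unique $w\in W$ such that $F=\{x\in C:x+\xi=w\sigma x\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) If $x\in F$ and $\sigma v=v\in C$, then (R1) gives $\langle x+\xi,v\rangle\le\langle\sigma x,v\rangle=\langle x,v\rangle$. So the condition is necessary.

Suppose that it holds. For $0<t<1$ the map $x\mapsto\sigma^{-1}(tx+\xi)^+$ is a contraction of $C$. Let $x_t$ be its fixed point. As $W$ is finite, there are $g\in W$ and a sequence of values $t\to1$ along which $(tx_t+\xi)^+=g(tx_t+\xi)$. Put $A=\sigma^{-1}g$, and let $v$ be the orthogonal projection of $\xi$ to $\ker(1-A)$. Along the sequence,
\[
x_t=(1-tA)^{-1}A\xi=\frac{v}{1-t}+(1-tA)^{-1}A(\xi-v).
\]
The last term converges, because $A$ is orthogonal and so $1-A$ is invertible on $\ker(1-A)^\perp$. Hence $v=\lim(1-t)x_t$ lies in $C$. Since $Av=v$, we have $gv=\sigma v\in C$, and therefore $v=gv=\sigma v$. The assumption gives $|v|^2=\langle\xi,v\rangle\le0$. Thus $v=0$, and $x_t$ converges to a point of $F$.

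(b) Choose $x\in F$ with $W_x$ as small as possible, and suppose that $W_x\ne1$. Write $x=A(x+\xi)$ with $A\in\sigma^{-1}W$. Let $L$ be the space of vectors fixed by both $A$ and $W_x$. Its orthogonal complement is preserved by $A$ and $W_x$, and contains the roots of $W_x$. Let $\pi(y)$ be the point of $W_xy\cap C_x$. Then $y\mapsto\pi(Ay)$ is a continuous map from the unit sphere of $L^\perp$ to itself. It misses $-\alpha/|\alpha|$, where $\alpha$ is a simple root of $W_x$. So its image lies in a topological ball, and it has a fixed point $y$ by Brouwer's theorem.

We have $y\in C_x$ and $y=hAy$ for some $h\in W_x$. If $W_x$ fixed $y$, then $Ay=y$ and $y\in L$, which is impossible. By (R2), for small $\eps>0$ the point $x'=x+\eps y$ lies in $C$ and has a smaller stabilizer than $x$. Moreover $hA(x'+\xi)=x'$. The map $\sigma$ permutes the walls of $C$, so it normalizes $W$, and $hA\in\sigma^{-1}W$. Therefore $x'\in F$, a contradiction.

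(c) Take $x\in F\cap C^\circ$. There is exactly one $w$ with $x+\xi=w\sigma x$. Let $x'\in F$, say $x'+\xi=w'\sigma x'$. Then $|x-x'|=|w\sigma x-w'\sigma x'|$. Expanding the squares gives
\[
\langle\sigma x',\sigma x\rangle=\langle w^{-1}w'\sigma x',\sigma x\rangle .
\]
By (R1), $w'\sigma x'=w\sigma x'$, so $x'+\xi=w\sigma x'$. The opposite inclusion is clear.
\end{proof}

\subsection{Polygons and their codes}

For a word $\nu=(\nu_1,\dots,\nu_n)$ define
\[
F(\nu)=\{(y_0,\dots,y_{n-1})\in C^n:\ (y_{i-1}+\nu_i)^+=y_i\text{ for }1\le i\le n\},\qquad\text{where } y_n=y_0 .
\]

\begin{proof}[Proof of Theorem \ref{thm:W}]
Apply Proposition \ref{prop:W} to the group $W^n$ acting on $V^n$, with $\xi=\nu$ and
\[
\sigma(y_0,\dots,y_{n-1})=(y_1,\dots,y_{n-1},y_0).
\]
The set $F$ is then $F(\nu)$, and the vectors fixed by $\sigma$ are the diagonal ones. So $F(\nu)$ is nonempty exactly when $\nu$ is parking. In that case it meets $(C^\circ)^n$, and there are $w_1,\dots,w_n\in W$ such that
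\begin{equation}\label{eq:linear}
F(\nu)=\{y\in C^n:\ y_{i-1}+\nu_i=w_iy_i\text{ for }1\le i\le n\}.
\end{equation}

Let $x\in X$ have code $\nu$, and write $x_i=g_iy_i$ with $y_i\in C^\circ$. Then $g_0=1$, $y_n=y_0$ and $g_{i-1}(y_{i-1}+\nu_i)=g_iy_i$. Hence $y\in F(\nu)$ and $g_i=w_1\cdots w_i$. Conversely, every $y\in F(\nu)\cap(C^\circ)^n$ gives a polygon $x_i=w_1\cdots w_iy_i$ in $X$ with code $\nu$.

Thus the codes that occur are the parking words, and the fiber over $\nu$ is linearly isomorphic to $F(\nu)\cap(C^\circ)^n$. By \eqref{eq:linear} this is a relatively open convex polyhedron. The code is locally constant on $X$, so its fibers are the connected components.
\end{proof}

For $W=S_m$ and $\mu_i=me_0-\one$, the criterion for $F(\nu)$ to be nonempty and the convexity of $F(\nu)$ are results of \cite{MTW}. Note also that one letter of $\nu$ may be prescribed freely. For $W=S_p$ this yields the parking functions that fit inside any given Young diagram.

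\subsection{A statistic}

Let $\operatorname{cr}(x)$ be the number of pairs $(i,H)$ where $H$ is a reflecting hyperplane separating $x_{i-1}$ from $x_i$. The code turns this number into a linear statistic, so it plays the role of $\dinv$ in all types.

\begin{proposition}\label{prop:cross}
Let $W$ be the Weyl group of a reduced root system, and let $2\rho$ be the sum of the positive roots. Suppose that $\langle\alpha,\mu_i\rangle\in\{0,\pm1\}$ for all roots $\alpha$ and all $i$. Then a polygon $x$ with code $\nu$ has $\operatorname{cr}(x)=-\langle2\rho,\sum\nu_i\rangle$.
\end{proposition}

\begin{proof}
For a positive root $\alpha$ put $a=\langle\alpha,x_{i-1}\rangle$ and $b=\langle\alpha,x_i\rangle$. These numbers are nonzero and differ by $0$ or $\pm1$. So $\lfloor|b|\rfloor-\lfloor|a|\rfloor-\sgn(a)(b-a)$ equals $1$ if $ab<0$, and $0$ otherwise. Sum this over $\alpha$ and $i$. The floor terms cancel, because $\sum_{\alpha>0}\lfloor|\langle\alpha,\cdot\rangle|\rfloor$ is $W$-invariant and $x_n\in Wx_0$. Since $\sum_{\alpha>0}\sgn\langle\alpha,x_{i-1}\rangle\,\alpha=g_{i-1}(2\rho)$, the remaining terms give $-\sum_i\langle2\rho,\nu_i\rangle$.
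\end{proof}

\section{The map $\PS$ for all $m$ and $n$}\label{sec:PS}

In this section $W=S_m$ and $\mu_i=me_0-\one$. A word is given by a function $c$ through $\nu_i=me_{c(i)}-\one$. By \eqref{eq:parking} and \eqref{eq:typeA}, it is parking if and only if $c\in\Pmn$.

Let $\w$ be $m$-stable. Number its particles $0,\dots,m-1$ from left to right at time $0$, and let $z_i\in\Z^m$ list their positions at time $i$. By Lemma \ref{lem:particles}, the points $x_i=z_i-i\one$, $0\le i\le n$, form a polygon in $X$ whose code is given by $c=\PS_\w$. In particular $\PS_\w\in\Pmn$.

\begin{theorem}\label{thm:PS}
The maps $\PS$ and $\PS^\star$ are surjective onto $\Pmn$, and their fibers are the regions.
\end{theorem}

\begin{proof}
We have $(\w t_a)^\star=\w^\star t_{-a}$, and $\star$ preserves condition \eqref{eq:slide} with $a$ replaced by $-a$. So $\star$ permutes the regions, and it is enough to treat $\PS$.

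\emph{Slides preserve $\PS$.} The particles of $\w t_a$ are the images under $t_a$ of those of $\w$. By Lemma \ref{lem:particles}(c), a slide preserves their order at all times. Now apply Lemma \ref{lem:particles}(b).

\emph{A fiber is connected by slides.} Suppose that $\PS_\w=\PS_{\w'}$. By Theorem \ref{thm:W} the two polygons pass through the same chambers. So the $i$th jump starts at the same rank and ends at the same rank for $\w$ and for $\w'$. This holds for $1\le i\le n$, and by periodicity for all $i$. Hence at all times the particles of $\w$ and $\w'$ are in the same order, and the particle with the same number jumps.

Put $v=\w'^{-1}\w$. It maps $\w^{-1}(i)$ to $\w'^{-1}(i)$, so it maps the successive positions of each particle of $\w$ to those of the corresponding particle of $\w'$. Therefore $v$ commutes with translation by $m$, and it preserves the order of any two sites that are occupied at the same time. It also commutes with translation by $n$, so $v\in\aS_d$. If $d=1$, then $v$ is the identity. If $v$ is not the identity, there is an $a$ such that $v(x)>v(x+1)$ for all $x\equiv a\pmod d$. These pairs of sites are never occupied together, so $\w\mapsto\w t_a$ is a slide. It replaces $v$ by $vt_a$, which is shorter in $\aS_d$. Induction on the length shows that $\w$ and $\w'$ lie in one region.

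\emph{Surjectivity.} Let $c\in\Pmn$. By Theorem \ref{thm:W} some polygon $x$ has code given by $c$. Define a permutation $w$ by $x_n(k)=x_0(w(k))$. Put $z_i=x_i+i\one$ and extend to all $i\in\Z$ by
\[
z_{i+n}(k)=z_i(w(k))+n .
\]
This is a motion of $m$ particles on $\R$ without collisions, in which one particle jumps by $m$ at each step.

We may assume that the particles are pairwise incongruent modulo $m$. Indeed, shifting all particles in one cycle of $w$ by the same small amount does not change the code. This takes care of particles in different cycles. Suppose that two distinct particles $k$ and $w^j(k)$ are congruent. Then $z_i(w^j(k))-z_i(k)$ is a nonzero multiple of $m$ which changes by at most $m$ at each step, so its sign is constant. Taking $i=ln$, we see that the numbers $z_0(w^{j+l}(k))-z_0(w^l(k))$ have the same sign for all $l$. But their sum over the cycle is zero, a contradiction.

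The set $Z=\bigcup_k(z_0(k)+m\Z)$ is invariant under translation by $m$ and by $n$, hence by $d$. It has $m$ points in a period of length $m$, hence $d$ points in a period of length $d$. So an increasing bijection $\phi:Z\to\Z$ commutes with translation by $d$. If $N$ is the order of $w$, then $z_{i+Nn}=z_i+Nn\one$, so each particle runs through its whole residue class. For $z\in Z$, let $\w(\phi(z))$ be the number of the step at which a particle jumps from $z$. Then $\w$ is a bijection of $\Z$ with $\w(x+n)=\w(x)+n$ and $\w(x+m)>\w(x)$. Adding a suitable integer to $\phi$ puts $\w$ in $\aS_n$. Its particles are at the sites $\phi(z_i(k))$, so $\PS_\w=c$.
\end{proof}

This proves Theorem \ref{thm:main}(1).

\begin{example}
Let $m=kn$ with $n>1$. Every affine permutation is $m$-stable, and the $t_a$ are the simple reflections of $\aS_n$. Condition \eqref{eq:slide} reads $|\w(a)-\w(a+1)|>kn$. The left side is the height of the wall between the alcoves labeled $\w$ and $\w t_a$, and the $k$-Shi arrangement consists of the hyperplanes of height less than $kn$ \cite[\S4.1]{GMV16}. So our regions are the $k$-Shi regions. By the computation in \cite[\S4.2]{GMV16}, $\PS$ is their Pak--Stanley labeling, and Theorem \ref{thm:PS} becomes the theorem of \cite{St} that this labeling is bijective.
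\end{example}

\section{The zeta map}\label{sec:zeta}

\subsection{The sweep map on matrices}\label{sub:sweep}

Let $\mu$ have rows $1,\dots,n$ and columns $0,\dots,p-1$, and let $S$ be the sum of its entries. Choose $\eps>0$ such that $p\eps$ is less than the absolute value of every nonzero sum of a subset of the entries. Put
\[
\eta=\eps\one-(S+p\eps)e_{p-1}.
\]
Below, $\lambda$ and $\lambda'$ are obtained from $\mu$ by permuting entries within rows. Let $\nu(\lambda)$ be the word of length $n+1$ that lists the rows of $\lambda$ from bottom to top, followed by $\eta$. By \eqref{eq:typeA} and the choice of $\eps$, the word $\nu(\lambda)$ is parking for $S_p$ if and only if $\lambda$ is Dyck.

\begin{proof}[Proof of bijectivity in Theorem \ref{thm:sweep}]
For a matrix $\lambda$ and $0\le i\le n$, put
\[
z_i(k)=k\eps+\sum_{k'<k}\sum_{j=1}^n\lambda_{jk'}+\sum_{j\le i}\lambda_{jk}.
\]
For fixed $i$ these numbers are distinct, and for $i\ge1$ the sweep map sorts row $i$ by decreasing $z_i$. The matrix is Dyck if and only if $z_0(0)=0$ is the smallest coordinate of $z_0$. Put
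\begin{equation}\label{eq:unfold}
x_j=-z_{n-j}\quad(0\le j\le n),\qquad x_{n+1}=x_n+\eps\one-(S+p\eps)e_0 .
\end{equation}
For $1\le j\le n$ the difference $x_j-x_{j-1}$ is row $n+1-j$ of $\lambda$. Also
\begin{equation}\label{eq:cycle}
x_{n+1}(k+1)=x_0(k)\quad(0\le k<p-1),\qquad x_{n+1}(0)=x_0(p-1).
\end{equation}
So $x$ is a polygon. If $\lambda$ is Dyck, then $x_n(0)$ is the largest coordinate of $x_n$, and the code of $x$ is $\nu(\sw(\lambda))$. By Theorem \ref{thm:W} this word is parking, so $\sw(\lambda)$ is Dyck.

Now let $\lambda'$ be any Dyck matrix. By Theorem \ref{thm:W} there is a polygon $x_0,\dots,x_{n+1}$ with code $\nu(\lambda')$. Define $w$ by $x_{n+1}(k)=x_0(w(k))$, and let $k_0$ be the index of the largest coordinate of $x_n$. The sum of $x_{n+1}(k)-x_0(k)$ over a cycle $\Gamma$ of $w$ is zero. If $k_0\notin\Gamma$, this sum is $|\Gamma|\eps$ plus the sum of a subset of the entries of $\mu$, and so it cannot vanish. Hence $w$ is a single cycle.

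Renumber the coordinates so that $k_0=0$ and \eqref{eq:cycle} holds. Translate $x$ along $\one$ so that $x_n(0)=0$. Let $\lambda$ be the matrix whose row $n+1-j$ is $x_j-x_{j-1}$. Since $x_n(k+1)=x_0(k)-\eps$, induction on $k$ shows that $x$ is the polygon \eqref{eq:unfold} of $\lambda$. As $x_n(0)$ is the largest coordinate of $x_n$, the matrix $\lambda$ is Dyck, and $\sw(\lambda)=\lambda'$. Thus $\sw$ maps a finite set onto itself, and is a bijection.
\end{proof}

\subsection{From $\dinv$ to $\area$}

Let $m>0$ be real. In the notation of Section \ref{sub:pf}, define for $f\in\Pmn$
\begin{equation}\label{eq:zeta}
\zeta^\star(f)(i)=\sharp\{k\ge0: h_k>\rk_i+1\}+\sharp\{j<i:\ \rk_i<\rk_j<\rk_i+1\}.
\end{equation}
We have $\rk_i\ge0$, and $h_k<1$ for $k\ge p$, so only $k<p$ can contribute to the first term.

\begin{theorem}\label{thm:zeta}
For every real $m>0$, the map $\zeta^\star$ is a bijection of $\Pmn$, and $\area(\zeta^\star(f))=\dinv(f)$.
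\end{theorem}

The statement on statistics rests on an identity for the underlying path. For integer $m$ it is \cite[Lemma on $\dinv=\dinv'$, \S3.1]{GMV17}, and the method of adding one box at a time is standard in this subject; compare \cite{LW}. We include the proof for all $m$.

\begin{lemma}\label{lem:path}
For $f\in\Pmn$ one has $\pdinv(f)+\sharp\{(i,k):h_k>\rk_i+1\}=\delta$.
\end{lemma}

\begin{proof}
Consider the infinite path which starts at height $0$ and has up steps of size $1$ and down steps of size $s$, with one up step between the $k$th and the $(k+1)$st down steps for each $i$ with $f(i)=k$. The $k$th down step ends at height $h_k$, and the up step for $i$ starts at height $\rk_i$. Since $s$ is irrational, a height determines the numbers of steps of each kind needed to reach it.

A box of the diagram corresponds to a down step $k$ and a later up step $i$. Its arm and leg satisfy $l-as=\rk_i-h_k$, so it counts for $\pdinv$ when $\rk_i-s<h_k<\rk_i+1$. Therefore the left side of the identity is the number of pairs of an up step $i$ and a down step $k$ such that
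\[
h_k>\rk_i-s\ \text{ if the down step comes first},\qquad h_k>\rk_i+1\ \text{ otherwise}.
\]
For the empty diagram this number is $\sum_{r=0}^{n-1}\lfloor r/s\rfloor=\delta$.

Adding a box under the diagonal replaces two consecutive steps ``up, down'', starting at some height $h$, by ``down, up'', where $h-s>0$. The pair formed by these two steps contributes $1$ after the change and $0$ before it. The other changes are as follows.
\begin{itemize}
\item An earlier down step gains a pair if it crosses height $h-s$, and an earlier up step loses a pair if it crosses that height. The earlier steps lead from $0$ to $h$, so the net change is $-1$.
\item A later down step gains a pair if it crosses height $h+1$, and a later up step loses a pair if it crosses that height. The later steps lead from $h+1-s$ to $-\infty$, so the net change is $0$.
\end{itemize}
Hence the total does not change.
\end{proof}

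\begin{proof}[Proof of Theorem \ref{thm:zeta}]
Encode $f$ by the $n\times p$ matrix with rows $e_{f(i)}-\frac1m\one$. By \eqref{eq:parking}, the parking functions correspond to the Dyck matrices. In the notation of Section \ref{sub:sweep}, $z_i(k)=H_i(k)-i/m$, where
\[
H_i(k)=h_k+\sharp\{j\le i:f(j)=k\}.
\]
Since $H_i(f(i))=\rk_i+1$, the sweep map produces the function
\begin{equation}\label{eq:zeta2}
i\mapsto\sharp\{0\le k<p:\ H_i(k)>\rk_i+1\}.
\end{equation}
The intervals $[\rk_j,\rk_j+1]$ with $j\le i$ and $f(j)=k$ tile $[h_k,H_i(k)]$. For $k\ne f(i)$, none of their endpoints equals $\rk_i+1$. So $k$ is counted in \eqref{eq:zeta2} if and only if either $h_k>\rk_i+1$, or one of these intervals contains $\rk_i+1$. The column $k=f(i)$ contributes to neither \eqref{eq:zeta} nor \eqref{eq:zeta2}. Thus \eqref{eq:zeta2} equals $\zeta^\star(f)$, and $\zeta^\star$ is a bijection.

Summing \eqref{eq:zeta} over $i$, and using Lemma \ref{lem:path} and \eqref{eq:dinv}, we get $\sum_i\zeta^\star(f)(i)=\delta-\dinv(f)$.
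\end{proof}

Each diagram has one labeling $f$ for which $\rk_i$ increases with $i$. For it the second term of \eqref{eq:zeta} vanishes. The first term lists the row lengths of the path obtained by sorting up steps and down steps by the heights at which they end. For integer $m$ this is the sweep map on $(m,n)$-Dyck paths, with ties broken as in \cite[\S3.1]{GMV17}.

\subsection{The map $\An$}

Let $m$ be an integer again. By Theorems \ref{thm:PS} and \ref{thm:zeta}, the map
\[
\An=(\zeta^\star)^{-1}\circ\PS^\star
\]
is a bijection from the set of regions to $\Pmn$. The next proposition shows that it extends the map $\An$ of \cite{GMV16}. Put $u_f(i)=r(i)m-f(i)n$.

\begin{proposition}\label{prop:An}
Let $K$ be a region and $f=\An(K)$. Every $\w\in K$ satisfies
\[
\w^{-1}(i)-M_\w\ge u_f(i)\qquad(1\le i\le n),
\]
and some $\w\in K$ satisfies $\w^{-1}(i)-M_\w<u_f(i)+d$ for all these $i$.
\end{proposition}

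\begin{proof}
Let $c=\PS^\star(K)=\zeta^\star(f)$ and $k_i=m-1-c(i)$. For $\w\in K$, let $b_i$ be the increasing list of the sites occupied at time $i$, with $M_\w$ subtracted from each. Let $a_i=(mH_i)^+$ for $0\le i\le n$. By Lemma \ref{lem:particles} and \eqref{eq:zeta2},
\[
b_{i-1}=(b_i-me_{k_i})^+,\qquad a_{i-1}=(a_i-me_{k_i})^+,
\]
with $b_i(k_i)=\w^{-1}(i)-M_\w+m$ and $a_i(k_i)=m\rk_i+m$. Moreover $a_0(0)=b_0(0)=0$ and $b_n=b_0+n\one$. From $H_n(k)=h_{k+1}+s$ and $h_m=m\eps$ we get
\[
a_n=\big(a_0+(n-m\eps)\one+m^2\eps e_0\big)^+ .
\]

Put $\Phi(a,b)=\sum_k\max(a(k)-b(k)-m^2\eps,\,0)$. Each summand is a convex function of $a(k)-b(k)$, so the rearrangement inequality gives $\Phi(a^+,b^+)\le\Phi(a,b)$. Hence
\[
\Phi(a_0,b_0)\le\dots\le\Phi(a_n,b_n)\le\sum_{k\ge1}\max\big(a_0(k)-b_0(k)-m^2\eps-m\eps,\,0\big).
\]
The last sum is less than $\Phi(a_0,b_0)$ unless both vanish. So all these quantities vanish. Let $\bar a_i$ be the limit of $a_i$ as $\eps\to0$. We have shown that $\bar a_i\le b_i$ in every coordinate. The coordinate $k_i$ gives the first claim.

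The coordinates of $\bar a_i$ lie in $d\Z$, and $\bar a_n=\bar a_0+n\one$. Extend $\bar a$ to all $i$ by $\bar a_{i+n}=\bar a_i+n\one$. The formula $y_j(k)=n-j-b_{n-j}(m-1-k)$, and the same formula with $\bar a$ in place of $b$, define two points of $F(\nu)$, where $\nu_j=me_{c(n+1-j)}-\one$. The first point lies in $(C^\circ)^n$. By \eqref{eq:linear}, the permutation which sorts $b_i-me_{k_i}$ also sorts $\bar a_i-me_{k_i}$. So the difference $b-\bar a$ is constant along the trajectory of each particle, and it is $n$-periodic in time. Hence there is a function $\theta:\Z\to\Z_{\ge0}$, of period $m$ and of period $n$, such that
\[
\bar a_i(k)=b_i(k)-\theta(b_i(k)).
\]
It has period $d$, and satisfies $\theta(x)\equiv x\pmod d$ and $\theta(0)=0$. Define
\[
v(x)=x-\theta(x)+\sharp\{0\le j<d:\ \theta(j)<\theta(x)\}.
\]
This is a bijection of $\Z$ which fixes $0$ and commutes with translation by $d$. It satisfies
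\[
\bar a_i(k)\le v(b_i(k))<\bar a_i(k)+d .
\]
It also preserves the order of the coordinates of each $b_i$. Indeed, let $k<k'$. Either $\bar a_i(k)+d\le\bar a_i(k')$, or $\bar a_i(k)=\bar a_i(k')$ and then $\theta(b_i(k))<\theta(b_i(k'))$.

Define $\w'$ by $\w'^{-1}(i)=v(\w^{-1}(i)-M_\w)+M'$, with the integer $M'$ chosen so that $\w'\in\aS_n$. Then $\w'$ is $m$-stable, $M_{\w'}=M'$, and its particles are always in the same order as those of $\w$. So $\w'\in K$ by Theorem \ref{thm:PS}, and $\w'$ satisfies the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2),(3)]
For $d=1$, Proposition \ref{prop:An} gives $\w^{-1}(i)-M_\w=r(i)m-f(i)n$, which is the definition of $\An$ in \cite{GMV16}. In general $d$ divides both $n$ and $u_f(i)$. So \eqref{eq:gap} and Proposition \ref{prop:An} give
\[
\min_{\w\in K}\gap(\w)=\sum_i\lfloor u_f(i)/n\rfloor=\sum_i\big(\lfloor r(i)m/n\rfloor-f(i)\big)=\area(f).
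\]
This proves (2). Both $\zeta=\PS\circ\An^{-1}$ and $\zeta^\star=\PS^\star\circ\An^{-1}$ are bijections. By \eqref{eq:sums} and Theorem \ref{thm:zeta}, we have $\area(\zeta(f))=\area(\zeta^\star(f))=\dinv(f)$.
\end{proof}

\begin{corollary}
For a region $K$ put $\area(K)=\min_{\w\in K}\gap(\w)$ and $\dinv(K)=\delta-\sum_i\PS_\w(i)$, where $\w\in K$. For all positive integers $m$ and $n$,
\[
\sum_Kq^{\area(K)}t^{\dinv(K)}=\sum_{f\in\Pmn}q^{\area(f)}t^{\dinv(f)} .
\]
\end{corollary}

We denote this polynomial by $H_{m/n}(q,t)$. It is symmetric in $q$ and $t$ by Mellit's theorem \cite{Mel}. The map $\zeta$ proves $H_{m/n}(q,1)=H_{m/n}(1,q)$ bijectively.

\section{Relation to linear programming}\label{sec:LP}

The known procedures for inverting sweep and zeta maps in general are iterative \cite{TW,GX,Ne}. In fact the inverse is the solution of a single linear program, for every reflection group.

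\begin{proposition}\label{prop:LP}
Let $\nu$ be a parking word, and put
\[
P(\nu)=\{y\in C^n:\ y_{i-1}+\nu_i\in\conv(Wy_i)\text{ for }1\le i\le n\},\qquad\text{where } y_n=y_0 .
\]
Then $P(\nu)$ is a convex polyhedron, and $F(\nu)$ is the face on which $\sum_i\langle y_{i-1},\nu_i\rangle$ is maximal.
\end{proposition}

\begin{proof}
For $b\in C$, the condition $a\in\conv(Wb)$ means that $\langle wa,v\rangle\le\langle b,v\rangle$ for all $w\in W$ and all $v$ in a finite generating set of the cone $C$. So $P(\nu)$ is a polyhedron. On it $|y_{i-1}+\nu_i|\le|y_i|$, with equality if and only if $y_{i-1}+\nu_i\in Wy_i$. Squaring and summing over $i$ gives
\[
2\sum_i\langle y_{i-1},\nu_i\rangle\le-\sum_i|\nu_i|^2,
\]
with equality exactly on $F(\nu)$. This set is nonempty because $\nu$ is parking.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:sweep}]
Let $D$ be a common denominator of the entries of $\mu$, and take $\eps=1/(2pD)$. Let $\lambda'$ be Dyck and $\nu=\nu(\lambda')$.

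For $W=S_p$ and increasing $b$, the condition $a\in\conv(Wb)$ says that $a$ and $b$ have the same sum and that, for each $k$, the $k$ largest coordinates of $a$ add up to at most $b(p-k)+\dots+b(p-1)$. The sum of the $k$ largest coordinates of $a$ is
\[
\min_{t\in\R}\Big(kt+\sum_j\max(a(j)-t,0)\Big).
\]
So, with auxiliary variables, $P(\nu)$ is described by $O(np^2)$ linear constraints. Linear programs can be solved in polynomial time \cite{Sch}, so we can find a point of $F(\nu)$ in polynomial time.

We saw in Section \ref{sub:sweep} that the product of the permutations $w_i$ in \eqref{eq:linear} is a single cycle. Therefore any two points of $F(\nu)$ differ by a translation along $\one$, and the point found lies in $(C^\circ)^{n+1}$. It determines a polygon with code $\nu$, and we read off $\sw^{-1}(\lambda')$ as in Section \ref{sub:sweep}.
\end{proof}

In particular, for integers $m$ and $n$ the map $\zeta^\star$ can be inverted in time polynomial in $m$ and $n$. In the coprime case the same follows for $\PS$.

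\section{Some examples}\label{sec:examples}

\begin{example}
Let $m=2$ and $n=4$, so that $d=2$ and $\delta=2$. There are eleven parking functions, and \eqref{eq:zeta} gives the following table.
\[
\begin{array}{c|ccccccccccc}
f&0000&1000&0100&0010&0001&1100&1010&1001&0110&0101&0011\\ \hline
\zeta^\star(f)&1100&0110&1010&1000&1001&0011&0101&0100&0001&0000&0010\\
\area(f)&2&1&1&1&1&0&0&0&0&0&0\\
\dinv(f)&0&0&0&1&0&0&0&1&1&2&1
\end{array}
\]
So the infinitely many $2$-stable permutations in $\aS_4$ form eleven regions, and
\[
H_{2/4}(q,t)=2+3(q+t)+q^2+qt+t^2 .
\]
\end{example}

\begin{example}
Let $W$ be of type $B_r$, with chamber $x(1)\ge\dots\ge x(r)\ge0$, and let all $\mu_i=e_1$. The letters are $\pm e_1,\dots,\pm e_r$. A word is parking if, for every $k$, at least half of its letters from $\pm e_1,\dots,\pm e_k$ are negative. For $r=n=2$ there are ten such words, so $X$ has ten components. Here $2\rho=(3,1)$, and by Proposition \ref{prop:cross} the generating function of $\operatorname{cr}/2$ over the components is $4+3q+2q^2+q^3$.
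\end{example}

\begin{example}
In Theorem \ref{thm:W} the group $W$ takes the place of $S_m$. One could try to replace $S_n$ instead. The $m$-stable permutations would become the alcoves which no hyperplane of height $m$ separates from the fundamental alcove, and the parking functions would become the quotient $Q/mQ$ of the root lattice. The analogue of Theorem \ref{thm:main}(3) then fails.

Take type $B_2$ and $m=5$. A minimal gallery of length at least two from the fundamental alcove starts by crossing two hyperplanes of height at most $3$. So exactly three of the alcoves in question, the neighbors of the fundamental alcove, are separated from it by just one hyperplane of height less than $5$. On the other hand, $Q/5Q$ is $(\Z/5\Z)^2$ with the action of signed permutations, and each nonzero orbit has $4$ or $8$ elements. Hence no $W$-invariant statistic on $Q/5Q$ takes a value exactly three times. So no such statistic can play the role of $\area$.
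\end{example}

\end{document}
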